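# A short proof that almost-Fuchsian groups have no doubly degenerate limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved that the domain of discontinuity of an almost-Fuchsian group contains balls of a definite size, and that no geometric limit of such groups is doubly degenerate. We give a short proof of the limit theorem by passing to a limit of signed distance functions. The proof needs no quasiconformal maps and no normalization of the surfaces, and the surfaces need not be minimal. We also recover Sanders's balls with an explicit radius, and bound the Hausdorff dimension of the limit set away from 2 independently of the genus.

## 1. Introduction

A Kleinian group is a discrete subgroup $\Gamma<\mathrm{Isom}^+(\mathbb H^3)$. Write $\Lambda(\Gamma)\subset S^2=\partial_\infty\mathbb H^3$ for its limit set and $\Omega(\Gamma)=S^2\setminus\Lambda(\Gamma)$ for its domain of discontinuity. For $p\in\mathbb H^3$, let $d_p$ be the angle metric on $S^2$ seen from $p$, with open balls $B_p(\xi,R)$.

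A quasi-Fuchsian group is *almost-Fuchsian* if its quotient contains a closed minimal surface that carries the fundamental group and has principal curvatures in $(-1,1)$. A Kleinian surface group is *doubly degenerate* if its domain of discontinuity is empty.

### Previous results

Sanders [S] proved two statements, which we cite with the numbering of the 2013 preprint.

1. No geometric limit of almost-Fuchsian groups is doubly degenerate (Theorem 1.1).
2. At a point where the principal curvatures of the invariant minimal surface vanish, the endpoints of the normal geodesic are centres of balls of a definite radius in $\Omega(\Gamma)$ (Theorems 5.1 and 5.2).

His proof of (2) uses uniformization, a comparison of conformal metrics, the Schwarz lemma, Epstein's global theory of the hyperbolic Gauss map [E], and the Astala–Gehring quasiconformal Koebe theorem [AG]. He deduces (1) by normalizing the groups, with a separate argument when the normalizing isometries diverge.

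Huang and Lowe [HL] built on this method, again using [E] and [AG]. They compactified the space of weakly almost-Fuchsian manifolds, in which the principal curvatures may reach $\pm1$. They deduced bounds $\dim_H\Lambda\le 2-\varepsilon(g)$ and $\mathrm{vol}(\text{convex core})\le L(g)$ in each genus $g$. Earlier, Huang and Wang [HW] had shown that $\dim_H\Lambda\le1+\lambda_0^2$, where $\lambda_0$ is the largest principal curvature. Nguyen, Schlenker and Seppi [NSS] proved that weakly almost-Fuchsian manifolds are quasi-Fuchsian. Their result requires a closed minimal surface, which a geometric limit need not inherit.

### Results of this paper

Call a non-elementary Kleinian group *admissible* if it preserves a complete, connected, oriented, smoothly immersed surface $S\subset\mathbb H^3$ with principal curvatures in $[-1,1]$. Almost-Fuchsian groups of every genus are admissible. Conjugates of admissible groups are admissible.

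**Theorem A.** *There is an absolute constant $R>0$ such that, for every admissible $\Gamma$ and every $p\in\mathbb H^3$, the set $\Omega(\Gamma)$ contains a ball $B_p(\xi,R)$.*

**Corollary B.** *If a Kleinian group $\Gamma$ is a geometric limit of admissible groups, then $\Omega(\Gamma)\neq\emptyset$. In particular, no geometric limit of almost-Fuchsian groups is doubly degenerate.*

**Theorem C.** *Let $\Gamma$ be admissible, with $S$ minimal. Suppose the principal curvatures vanish at $p\in S$, and let $\xi^\pm$ be the endpoints of the normal geodesic at $p$. Then $B_p(\xi^\pm,1/15)\subset\Omega(\Gamma)$.*

**Corollary D.** *There is an absolute constant $c>0$ such that $\dim_H\Lambda(\Gamma)\le2-c$ for every admissible $\Gamma$.*

Corollary B contains (1), and Theorem C contains (2). The main contribution is the proof of Corollary B, which is complete at the end of Section 3 and does not use Theorem C. To my knowledge, Theorem A and the genus-independent bound in Corollary D are also new. The latter answers the question in [S, §1.1] of whether these dimensions can approach 2, even when the genus varies. The constants $R$ and $c$ come from compactness and are not explicit.

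The simplification is to take limits of distance functions rather than surfaces. The surfaces may escape to infinity, but their signed distance functions always subconverge after subtracting constants. If Theorem A failed, the limit function would be harmonic, and its level surfaces would have principal curvatures $1$ and $-1$ everywhere. No such surface exists.

Besides basic Riemannian geometry, this argument uses the Arzelà–Ascoli theorem, Brouwer's fixed point theorem, and three textbook facts:

- A locally Lipschitz map is differentiable almost everywhere, and this derivative is its distributional derivative (Rademacher).
- A distributional solution of $\Delta u=0$ is smooth (Weyl).
- The fixed points of the loxodromic elements of a non-elementary Kleinian group are dense in its limit set.

Using Gauss images as barriers for the limit set is Sanders's idea, as is applying a Schwarz lemma at a flat point. The normal coordinates in Lemma 1 are due to Uhlenbeck [U] and Epstein [E]. Formula (1) is essentially in [E], and formula (2) is classical. We prove all of these in the form needed.

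## 2. Two formulas and a lemma

We use the hyperboloid model
$$\mathbb H^3=\{x\in\mathbb R^{3,1}:\langle x,x\rangle=-1,\ x_0>0\},\qquad o=(1,0,0,0).$$
Identify $(S^2,d_o)$ with the unit sphere of null vectors $\ell$ having $\ell_0=1$.

**Gauss maps.** Let $X$ be a unit vector field on $\mathbb H^3$. The geodesic $t\mapsto x\cosh t+X(x)\sinh t$ has endpoints
$$G^\pm(x)=\frac{x\pm X(x)}{x_0\pm X_0(x)}.$$
We call $G^\pm:\mathbb H^3\to S^2$ the Gauss maps of $X$.

Suppose $X$ is differentiable at $x$, and write $Av=\nabla_vX$. Since $|X|=1$, the map $A$ takes values in the plane $X^\perp\subset T_x\mathbb H^3$. For $v\in X^\perp$, the derivative of $X$ along $v$ in $\mathbb R^{3,1}$ is $Av+\langle X,v\rangle x=Av$. So the null vector $x\pm X$ has derivative $v\pm Av$, which is orthogonal to it. Differentiating the denominator of $G^\pm$ only adds a multiple of this null vector, which does not change the norm. Hence
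$$|dG^\pm(v)|=\frac{|v\pm Av|}{x_0\pm X_0}\qquad(v\in X^\perp).\tag{1}$$

**Minimal surfaces.** A minimal surface in $\mathbb H^3$ with principal curvatures $\pm\lambda$, $\lambda\ge0$, has curvature $K=-1-\lambda^2$ by the Gauss equation. Write its metric locally as $e^{2\varphi}|dz|^2$. By the Codazzi equation, its second fundamental form is $\mathrm{Re}(f\,dz^2)$ with $f$ holomorphic (Hopf [H]). Since $\lambda=e^{-2\varphi}|f|$ and $K=-\Delta\varphi$, the intrinsic Laplacian satisfies
$$\Delta\log\lambda=2K=-2(1+\lambda^2)\qquad\text{where }\lambda>0.\tag{2}$$
In particular, *no smooth surface in $\mathbb H^3$ has principal curvatures $1$ and $-1$ everywhere*, since (2) would read $0=-4$.

**Lemma 1.** *Let $\Gamma$ be admissible, with invariant surface $S$.*

*(a) The normal exponential map $S\times\mathbb R\to\mathbb H^3$ is a diffeomorphism. The signed distance $u$ to $S$ is smooth, and $X=\nabla u$ is a unit vector field with $\|\nabla X\|\le1$ in operator norm.*

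*(b) Any open subset of $S^2$ contained in the image of a Gauss map of $X$ lies in $\Omega(\Gamma)$.*

*Proof.* (a) Let $N$ be the unit normal of $S$, and put $E(p,t)=p\cosh t+N(p)\sinh t$. If $dN(v)=kv$, then
$$dE(v)=(\cosh t+k\sinh t)\,v,\qquad \cosh t+k\sinh t\ge e^{-|t|}.$$
The vector $\partial_tE=p\sinh t+N\cosh t$ has unit length and is orthogonal to these vectors. So the metric pulled back by $E$ dominates $dt^2+e^{-2|t|}g_S$. It is complete, because along a path of finite length $t$ is bounded, and then the projection to $S$ has finite length. Thus $E$ is a local isometry from a complete connected manifold. It is therefore a covering of $\mathbb H^3$, hence a diffeomorphism.

Define $u(E(p,t))=t$. Its gradient is the unit field $X=\partial_tE$. Since $u$ is 1-Lipschitz and vanishes on $S$, the normal segments are minimizing and $|u|=\mathrm{dist}(\cdot,S)$. The eigenvalues of the symmetric operator $\nabla X$ are $0$ and the two numbers
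$$\frac{\sinh t+k\cosh t}{\cosh t+k\sinh t}.$$
These lie in $[-1,1]$, since the squared denominator minus the squared numerator is $1-k^2\ge0$.

(b) The function $|u|$ is $\Gamma$-invariant, so it is bounded on the axis of any loxodromic $\gamma\in\Gamma$. Being Lipschitz, it is then bounded on every ray ending at a fixed point of $\gamma$. But $|u|\to\infty$ at both ends of every geodesic tangent to $X$. So no value of $G^\pm$ is a loxodromic fixed point. These points are dense in $\Lambda(\Gamma)$, so an open set avoiding them avoids $\Lambda(\Gamma)$. ∎

## 3. The main theorem

*Proof of Theorem A.* Suppose the theorem is false. After conjugating, there are admissible groups $\Gamma_n$ such that
$$\Omega(\Gamma_n)\text{ contains no $d_o$-ball of radius }1/n.\tag{3}$$
Let $u_n$ and $X_n=\nabla u_n$ be given by Lemma 1. We have $|X_n|=1$ and $\|\nabla X_n\|\le1$. By Arzelà–Ascoli, a subsequence of $u_n-u_n(o)$ converges in $C^1_{\rm loc}$ to a function $u$ whose gradient $X$ is a locally Lipschitz unit field. The Gauss maps $G_n^\pm$ of $X_n$ converge locally uniformly to the Gauss maps $G^\pm$ of $X$.

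*Claim. At every point $x$ where $X$ is differentiable, both $-1$ and $1$ are eigenvalues of $A=\nabla X$ on $X^\perp$.*

Suppose $-1$ is not an eigenvalue. Restrict $G^+$ to a small smooth disc through $x$ tangent to $X^\perp$. By (1), this restriction has invertible derivative at $x$. In suitable charts centred at $x$ and $G^+(x)$, it therefore reads $G^+(z)=z+o(|z|)$. So for some small $\rho>0$ and all large $n$,
$$|G_n^+(z)-z|\le\rho/2\qquad\text{for }|z|\le\rho .$$
If $|w|<\rho/2$, the map $z\mapsto z-G_n^+(z)+w$ sends the disc $|z|\le\rho$ to itself. By Brouwer's theorem it has a fixed point, at which $G_n^+(z)=w$. Lemma 1(b) now puts the fixed open set $\{|w|<\rho/2\}$ in $\Omega(\Gamma_n)$ for all large $n$, contradicting (3). The same argument with $G^-$ handles the eigenvalue $1$. This proves the claim.

The plane $X^\perp$ is two-dimensional and contains the image of $A$. So the claim and Rademacher's theorem give
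$$\Delta u=\operatorname{tr}A=1-1=0$$
almost everywhere on $\mathbb H^3$, and hence in the sense of distributions. By Weyl's lemma, $u$ is smooth, so the claim holds at every point. The level set $u^{-1}(0)$ is then a smooth surface through $o$ with unit normal $X$ and principal curvatures $1$ and $-1$ everywhere. This contradicts (2). ∎

*Proof of Corollary B.* Let $\Gamma_n\to\Gamma$ geometrically, with each $\Gamma_n$ admissible. By Theorem A, $\Omega(\Gamma_n)$ contains a ball $B_o(\xi_n,R)$. After passing to a subsequence along which $\xi_n$ converges, all the $\Omega(\Gamma_n)$ contain one open ball $B$.

If $\Lambda(\Gamma)=S^2$, some loxodromic $\gamma\in\Gamma$ has a fixed point in $B$. By geometric convergence there are $\gamma_n\in\Gamma_n$ with $\gamma_n\to\gamma$. For large $n$, the element $\gamma_n$ is loxodromic with a fixed point in $B$. That point lies in $\Lambda(\Gamma_n)$, a contradiction. ∎

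## 4. Explicit balls at flat points

*Proof of Theorem C.* We may assume $p=o$. Let $r$ be the intrinsic distance from $p$ on $S$. We first show that
$$\lambda\le3r\qquad\text{for }r\le1/2.\tag{4}$$

The surface $S$ is complete, is simply connected by Lemma 1(a), and has $-2\le K\le-1$. So $r$ is smooth away from $p$, and Laplacian comparison gives
$$\frac1r\le\Delta r\le\sqrt2\coth(\sqrt2\,r)\le\frac1r+\frac{2r}3 .$$
Hence $\Delta\log r\le2/3$ and $\Delta r^2\ge4$.

For $0<a<1$, put $F=\lambda\,r^{-a}e^{7r^2/6}$. The second fundamental form is smooth and vanishes at $p$, so $\lambda=O(r)$ and $F$ extends continuously by $F(p)=0$. Where $F>0$, formula (2) gives
$$\Delta\log F\ge-4-\frac{2a}3+\frac{14}3>0 .$$
So $F$ has no positive local maximum. Its maximum on $\{r\le1/2\}$ is therefore attained on the boundary, where $F\le2e^{7/24}<3$. Letting $a\to1$ gives (4).

On the disc $D=\{r\le1/6\}\subset S$ we now have $\lambda\le1/2$. Since $x_0=\cosh d(o,x)$ and $|X_0|\le\sinh d(o,x)$, we also have $x_0\pm X_0\le e^{1/6}<5/4$ there. By (1),
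$$|dG^\pm(v)|\ge\tfrac25|v|\qquad\text{for all $v$ tangent to }D.$$
Thus $G^\pm|_D$ is a local diffeomorphism. Consider a path in $S^2$ of length $L<1/15$ starting at $\xi^\pm=G^\pm(p)$. Any partial lift starting at $p$ has length at most $5L/2<1/6$, so it stays in a fixed compact subset of the interior of $D$. The whole path therefore lifts. Hence $B_p(\xi^\pm,1/15)\subset G^\pm(D)$, and Lemma 1(b) finishes the proof. ∎

Sanders's two formulations follow directly.

- He normalizes $p=(0,0,1)$ in the upper half-space, with $\xi^+=0$. The metric $d_p$ then has length element $2|dz|/(1+|z|^2)$, so $\Omega(\Gamma)\supset\{|z|<1/30\}$. This is [S, Theorem 5.1].
- For any $q\in\mathbb H^3$ we have $d_p\le e^{d(p,q)}d_q$. So every flat point $p$ within distance $T$ of $q$ gives two balls $B_q(\xi^\pm,e^{-T}/15)\subset\Omega(\Gamma)$. This is [S, Theorem 5.2].

## 5. Hausdorff dimension

*Proof of Corollary D.* Assume $R\le1$, and apply Theorem A at $p=(0,0,1)$ in the upper half-space. After moving the centre of the ball by at most $R/2$, we obtain $B_p(z_0,R/2)\subset\Omega(\Gamma)$ with $d_p(z_0,\infty)\ge R/2$. Then $|z_0|\le\cot(R/4)\le4/R$. So $\Omega(\Gamma)$ contains the Euclidean disc $|z-z_0|<R/4$, which lies in the square $[-5/R,5/R]^2$.

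Apply this to the conjugates of $\Gamma$ by the maps $z\mapsto az+b$. It follows that every square of side $s$ in $\mathbb C$ contains a disc of radius $R^2s/40$ that misses $\Lambda(\Gamma)$.

Fix an integer $m>40\sqrt2/R^2$. When any square is cut into $m^2$ equal closed squares, one of them misses $\Lambda(\Gamma)$. By iteration, the part of $\Lambda(\Gamma)$ in a unit square is covered by $(m^2-1)^j$ squares of side $m^{-j}$, for every $j$. Therefore
$$\dim_H\Lambda(\Gamma)\le\frac{\log(m^2-1)}{\log m}<2 .\qquad∎$$
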